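\documentclass[11pt]{amsart}
\usepackage[hscale=0.72,vscale=0.8,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ein}{e_{\mathrm{in}}}
\newcommand{\eout}{e_{\mathrm{out}}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\dist}{dist}

\title{On the dynamics of $N$ vortices near the boundary of a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ point vortices in a bounded, finitely connected planar domain with $C^{2,1}$ boundary. When the intensities have the same sign, we prove that the flow is complete for every $N$. This extends a theorem of Fejoz and Wang on two vortices, and solves a problem left open by Donati, Godard-Cadillac and Iftimie. With arbitrary signs, three vortices never reach the boundary in finite time. Five vortices can do so in every domain, and four in the disc. Finally, while two vortices always stay in a compact part of their configuration space, we find three positive vortices in the disc, one of which tends to the boundary as $t\to\infty$.
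\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D\subset\C$ be a bounded domain whose boundary consists of disjoint Jordan curves $\partial_1D,\dots,\partial_mD$ of class $C^{2,1}$, with lengths $L_j$. Let $g(z,z')=-\log|z-z'|+h(z,z')$ be its hydrodynamic Green function and $r(z)=h(z,z)$ its Robin function. Vortices of nonzero intensities $\gamma_1,\dots,\gamma_N$ move in the space $C_N(D)$ of $N$-tuples of distinct points according to
\[
\gamma_k\dot z_k=-2i\,\partial_{\bar z_k}H,\qquad
H=\sum_{k<l}\gamma_k\gamma_l\,g(z_k,z_l)+\frac12\sum_k\gamma_k^2\,r(z_k)+\sum_k\gamma_k\psi_0(z_k).
\]
The fixed harmonic function $\psi_0$, locally constant on $\partial D$, allows arbitrary circulations around the holes. Put $d(z)=\dist(z,\partial D)$ and $d_k=d(z_k)$. Following \cite{DGI}, a solution on $[0,T)$, $T<\infty$, \emph{collapses with the boundary} if $\liminf_{t\to T}\min_kd_k=0$. Conservation of energy does not rule this out, because two close vortices of the same sign can compensate for the divergence of $r$.

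For $N=2$ and $\partial D$ of class $C^\infty$, Fejoz and Wang \cite[Theorem A]{FW} show that the flow is complete and that each solution remains in a compact subset of $C_2(D)$. This article determines how far these two properties extend to more vortices.

\medskip\noindent\textbf{Completeness.} Donati \cite{D} proved that almost every solution is global. Donati, Godard-Cadillac and Iftimie \cite{DGI} proved that all solutions with positive intensities are global in the disc and in the half-plane. They left open the case of a general $C^3$ domain, and the question whether a collapse with the boundary exists at all. Yang \cite{Y1,Y2} recently excluded such a collapse for three vortices in the half-plane and in the quadrant.

\begin{maintheorem}[Completeness]\label{thm:A}
Let $D$ be as above.
\begin{enumerate}
\item If all the intensities have the same sign, the flow on $C_N(D)$ is complete, for every $N$. More generally, in any collapse with the boundary, $\liminf_{t\to T}d_k=0$ holds for vortices of both signs.
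\item If $N\le3$, no solution collapses with the boundary, whatever the intensities.
\end{enumerate}
\end{maintheorem}

The second item cannot be upgraded to completeness, as three vortices may collide inside $D$ \cite{GP}. The proof in \cite{DGI} applies Gronwall's lemma to the impulse of the vortices near the wall, and relies on the symmetry of the domain. Our main observation is that the harmonic radius provides a substitute in every domain. Its Hamiltonian flow distorts the hyperbolic metric only through the Schwarzian derivative of the Riemann map, and this distortion vanishes at the boundary (lemma~\ref{lem:key}). We combine this with a descending induction like that of \cite{Y2}, and, for three vortices, with a cluster estimate of Zbarsky \cite{Z}.

\medskip\noindent\textbf{Collapse with the boundary.} The hypotheses on the signs and on $N$ cannot both be dropped.

\begin{maintheorem}[Collapse]\label{thm:B}
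Assume one of the following, the remaining intensities being arbitrary:
\begin{enumerate}
\item $D$ is the unit disc, $N\ge4$ and $(\gamma_1,\dots,\gamma_4)=(1,1,1,-1)$;
\item $D$ is arbitrary, $N\geq5$ and $(\gamma_1,\dots,\gamma_5)=(1,1,1,-1,1)$.
\end{enumerate}
Then some solution collapses with the boundary at a finite time $T$. As $t\to T$, $z_1$ and $z_2$ converge to a common interior point, $z_3$ and $z_4$ have no limit, and $\liminf d_3=\liminf d_4=0$.
\end{maintheorem}

In this solution the dipole $(z_3,z_4)$ travels back and forth between the wall and the tight pair $(z_1,z_2)$. Each encounter shrinks the pair by a fixed factor. By conservation of energy the dipole shrinks too, hence accelerates, and the travel times are summable. Zbarsky \cite{Z} suggested that a dipole might accelerate by repeated scattering in the plane; the scenario recalls the non-collision singularities of celestial mechanics \cite{X}. The law of reflection of a dipole was derived at leading order, without control of the errors, in \cite[section 9]{FW}. We prove the convergence to this law in proposition~\ref{prop:wall}.

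\medskip\noindent\textbf{Confinement.} The second property of \cite[Theorem A]{FW} is special to two vortices.

\begin{maintheorem}[Loss of confinement]\label{thm:C}
In the unit disc, three vortices of intensities $(\sqrt5,1/\sqrt5,1)$ have a solution such that $d_3\asymp t^{-1}$ and $|z_1-z_2|\asymp t^{-1/2}$ as $t\to+\infty$.
\end{maintheorem}

Here the spin of the pair stays in resonance with the motion of $z_3$ along the wall. This is a resonant channel of the kind known for non-steep Hamiltonians \cite{N}.

We leave open the case $N=4$ in an arbitrary domain, for which theorem~\ref{thm:circuit} gives a sufficient condition, and the existence of a collapse with the boundary when no partial sum of the intensities vanishes. The results of \cite{FW} on periodic orbits are not addressed.

\medskip\noindent\textbf{Notations.} We write $a\asymp b$ when $a/b$ lies between two positive constants. The letters $c$, $C$ denote varying positive constants, and $\varpi(s)=s\log(e/s)$ for $0<s\le1$. Coordinates and small parameters are local to each section, except that section~\ref{sec:collapse} continues section~\ref{sec:wall}.

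\medskip\noindent\textbf{Organization.} Sections~\ref{sec:bdry} and~\ref{sec:three} prove the two items of theorem~\ref{thm:A}. Sections~\ref{sec:wall} and~\ref{sec:collapse} prove theorem~\ref{thm:B}, and section~\ref{sec:res} proves theorem~\ref{thm:C}.

\section{Point vortices near the boundary}\label{sec:bdry}

Recall that $g$ is the sum of the Dirichlet Green function and of a symmetric bilinear combination of the harmonic measures of the $\partial_jD$ \cite{L}. Fix $\delta_0\le1$ such that the collars of width $2\delta_0$ of the $\partial_jD$ are disjoint.

Let $D_j\supset D$ be the simply connected domain of the Riemann sphere bounded by $\partial_jD$. Let $\Phi_j:\D\to D_j$ be conformal, with inverse $f_j$. Denote by $g_j$ the Green function of $D_j$, and by
\[q_j=(1-|f_j|^2)/|f_j'|\]
its harmonic radius, so that $\log q_j$ is its Robin function. The Kellogg--Warschawski theorem \cite[chapter 3]{P} states that a Riemann map of a $C^{2,\alpha}$ Jordan domain, $0<\alpha<1$, is $C^{2,\alpha}$ up to the circle, with nonzero derivative. So $q_j$ is $C^1$ up to $\partial_jD$, where $\nabla q_j$ is twice the inner unit normal, and $q_j\asymp 1-|f_j|^2\asymp d$ on the $j$-th collar. We write $q$ for the function equal to $q_j$ on that collar.

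For $z'$ in the $j$-th collar, $(g-g_j)(\cdot,z')$ is harmonic in $D$ and constant on $\partial_jD$. It is bounded uniformly in $z'$, by the maximum principle. In the disc, $g=\frac12\log\bigl(1+(1-|z|^2)(1-|z'|^2)/|z-z'|^2\bigr)$, and $f_j$ is bi-Lipschitz near $\partial_jD$. Hence, uniformly in $D$,
\begin{equation}\label{eq:green}
g(z,z')=\log\Bigl(1+\frac{\sqrt{d(z)d(z')}}{|z-z'|}\Bigr)+O(1),\qquad r=\log d+O(1).
\end{equation}

\begin{lemma}\label{lem:schwarz}
The Schwarzian derivative of $f_j$ satisfies $q_j|S_{f_j}|\le C\varpi(1-|f_j|^2)$ on $D_j\setminus\{\infty\}$.
\end{lemma}

\begin{proof}
Drop the index $j$. At $z=\Phi(\zeta)$ we have $q|S_f|=(1-|\zeta|^2)|S_\Phi|/|\Phi'|$, and $1/\Phi'$ is bounded. To estimate $S_\Phi$ we may compose $\Phi$ with a M\"obius map and assume it bounded. The tangent angle of the boundary is a $C^{1,1}$ function of arclength, and arclength at $\Phi(e^{it})$ is a $C^2$ function of $t$. So $\arg\Phi'(e^{it})$ is $C^{1,1}$, and the holomorphic function $(\zeta\partial_\zeta)^2\log\Phi'$ has bounded imaginary part. By Schwarz's integral formula it is $O\bigl(\log\frac e{1-|\zeta|^2}\bigr)$. As $\Phi''/\Phi'$ is bounded, $S_\Phi$ obeys the same bound.
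\end{proof}

\begin{lemma}[An approximate symmetry]\label{lem:key}
Let $v=-2i\,\partial_{\bar z}q_j$, and let $L_v$ be the derivative along $v$ acting on both points. For $z\ne z'$ in the $j$-th collar,
\[|L_vg_j(z,z')|\le C\varpi(1-|f_j(z)|^2).\]
\end{lemma}

\begin{proof}
Drop the index $j$. Locally $q=|(f')^{-1/2}|^2-|f(f')^{-1/2}|^2$, and both holomorphic functions here solve $y''+\frac12S_fy=0$. Hence $q_{zz}=-\frac12S_fq$ and $|v_{\bar z}|=q|S_f|$. Moreover $v$ preserves $q$, and $v_z$ is purely imaginary. So the Lie derivative of the hyperbolic metric $4|\dd z|^2/q^2$ along $v$ is $8\Ree(v_{\bar z}\,\dd\bar z^2)/q^2$.

Let $\ell$ be the hyperbolic distance from $z$ to $z'$. The first variation formula, along the geodesic parametrized by arclength $s$ from $z$, gives
\[|L_v\ell|\le\int_0^\ell q|S_f|\,\dd s .\]
By continuity we may ignore geodesics through $\infty$. The function $\log(1-|f|^2)$ is $1$-Lipschitz for the hyperbolic metric, $\varpi$ increases, and $\varpi(s)/s$ decreases. By lemma~\ref{lem:schwarz}, the integrand is therefore at most $Ce^s\varpi(1-|f(z)|^2)$. Finally $g_j=-\log\tanh(\ell/2)$, so $L_vg_j=-L_v\ell/\sinh\ell$, and $(e^\ell-1)/\sinh\ell\le2$.
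\end{proof}

\begin{proposition}\label{prop:M}
Let $0<\delta\le\delta_0$, let $Q$ be a nonempty set of indices, and put $M_Q=\sum_{k\in Q}\gamma_kq(z_k)$. Suppose that $d_k\le\delta/2$ for $k\in Q$ and $d_k\ge\delta$ for $k\notin Q$. Then, for arbitrary intensities,
\[|\dot M_Q|\le C_\delta\,\varpi\bigl(\max_{k\in Q}d_k\bigr).\]
\end{proposition}

\begin{proof}
Let $Q_j\subset Q$ be the set of vortices near $\partial_jD$. For $k\in Q_j$,
\begin{equation}\label{eq:split}
\dot z_k=(\text{velocity of $z_k$ when the vortices of $Q_j$ are alone in }D_j)+V(z_k),
\end{equation}
where $V=-2i\,\partial_{\bar z}\Psi$ and
\[\Psi=\sum_{l\in Q_j}\gamma_l\,(g-g_j)(\cdot,z_l)+\sum_{l\notin Q_j}\gamma_l\,g(\cdot,z_l)+\psi_0 .\]
On the collar of width $3\delta/4$, $\Psi$ is harmonic and bounded by $C_\delta$, and it is constant on $\partial_jD$. So $\Psi\circ\Phi_j$ extends by reflection across the circle. In the coordinate $\zeta=f_j$, the field $V$ is thus tangent to the circle, with $C^1$ norm at most $C_\delta$ on $\{d\le\delta/2\}$. It changes $\log(1-|\zeta|^2)$ and $\log|\Phi_j'|$, hence $\log q_j$, at a bounded rate. Its contribution to $\dot M_Q$ is $O(\max_Qd_k)$.

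In the first term of \eqref{eq:split}, the self-induced velocity is tangent to the level curves of $q_j$. The mutual interactions contribute $-\sum\gamma_k\gamma_lL_vg_j(z_k,z_l)$, summed over $k<l$ in $Q_j$. Apply lemma~\ref{lem:key}.
\end{proof}

\begin{lemma}\label{lem:osgood}
Let $\mu>0$ be continuous on $[0,T)$, $T<\infty$, and let $0<\delta\le1$. Suppose that each component of $\{\mu<\delta\}$ carries a locally Lipschitz function $M$ with $C^{-1}\mu\le M\le C\mu$ and $|\dot M|\le C\varpi(\mu)$ almost everywhere, for a common constant $C$. Then $\inf\mu>0$.
\end{lemma}

\begin{proof}
The function $\log\log(eC/M)$ has a bounded derivative, and each component starts either at $t=0$ or at a time when $\mu=\delta$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}(1)]
Suppose that the negative vortices, if any, stay away from $\partial D$ on $[0,T)$. Let $\mu_1\le\dots\le\mu_n$ be the ordered distances to $\partial D$ of the positive ones. We bound $\mu_k$ from below by descending induction on $k$.

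Choose $\delta\le\delta_0$ which bounds from below $\mu_{k+1},\dots,\mu_n$ and the distances of the negative vortices. On a component of $\{\mu_k<\delta/2\}$, no distance lies in $[\delta/2,\delta)$. So the set $Q$ of vortices at distance less than $\delta/2$ is constant. They are all positive, whence $M_Q\asymp\mu_k$. Proposition~\ref{prop:M} and lemma~\ref{lem:osgood} give $\inf\mu_k>0$. The same argument applies with the signs exchanged, and backwards in time.

If all intensities have the same sign, the $d_k$ are thus bounded below on bounded time intervals. By \eqref{eq:green} and conservation of $H$, so are the mutual distances. The solution is global.
\end{proof}

\section{On the $3$-vortex problem}\label{sec:three}

We prove theorem~\ref{thm:A}(2). For two vortices of opposite signs, \eqref{eq:green} and conservation of $H$ suffice. Changing all signs only reverses time, which affects none of our estimates. So we may assume $N=3$ and $\gamma_1,\gamma_2>0>\gamma_3$. Put $A=\gamma_1+\gamma_2$, $B=-\gamma_3$, $\rho=|z_1-z_2|$ and $G_{kl}=\log(1+\sqrt{d_kd_l}/|z_k-z_l|)\geq0$. Along a solution,
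\begin{equation}\label{eq:energy}
\gamma_1\gamma_2G_{12}=B(\gamma_1G_{13}+\gamma_2G_{23})+\frac12\sum_k\gamma_k^2\log\frac1{d_k}+O(1).
\end{equation}
Thus $G_{12}$ is large as soon as some $d_k$ is small. When $G_{12}$ is large, $\rho\ll d_1$, so $Z=(\gamma_1z_1+\gamma_2z_2)/A$ lies in $D$. We then set
\[a=d(Z),\qquad b=d_3,\qquad s=|Z-z_3|,\qquad\ell=\min(a,b,s).\]
We have $d_1\asymp d_2\asymp a$, and \eqref{eq:energy} gives $\rho\le Ca^2$, because $\gamma_1^2+\gamma_2^2\ge2\gamma_1\gamma_2$. Let $\bar H(Z,z_3)$ be the Hamiltonian of two vortices of intensities $A$ and $-B$. The next lemma adapts the cluster estimate of \cite{Z} to a domain.

\begin{lemma}\label{lem:cluster}
If $\rho\le\ell/10$, then $\gamma_1\gamma_2\log\rho=\bar H+O(1)$ and $|\dd\bar H/\dd t|\le C\rho^2/\ell^4$.
\end{lemma}

\begin{proof}
Write $H=-\gamma_1\gamma_2\log\rho+\bar H+W$. On products of discs of radius $\ell/4$ about $Z$ and $z_3$, the functions $h$ and $g$ occurring in $\bar H$ and $W$ are separately harmonic. By \eqref{eq:green} their oscillation is bounded, so their derivatives of order $n$ are $O(\ell^{-n})$. As $Z$ is the centre of vorticity, $W$ has no term linear in $z_1-z_2$. Hence $W=O(\rho^2/\ell^2)$, and the gradients in $(Z,z_3)$ satisfy $\nabla W=O(\rho^2/\ell^3)$ and $\nabla\bar H=O(1/\ell)$. The symplectic form splits in the variables $Z$, $z_3$, $z_1-z_2$, so $\dd\bar H/\dd t=\{\bar H,W\}$.
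\end{proof}

\noindent\emph{First case: $A=B$.} Consider a component of $\{G_{12}>C_0\}$, with $C_0$ large. If $s\le10\rho$, then $G_{13}$ and $G_{23}$ are at least $G_{12}-O(1)$. This contradicts \eqref{eq:energy}, since $A^2\ge4\gamma_1\gamma_2$. So $s>10\rho$, and \eqref{eq:energy} reads
\[\gamma_1\gamma_2\log\frac1\rho=A^2\log\Bigl(\frac1{\sqrt{ab}}+\frac1s\Bigr)+O(1).\]
Hence $\rho\le C\min(\sqrt{ab},s)^4\le C\ell^2$, and $\rho\le\ell/10$ because $\rho$ is small. By lemma~\ref{lem:cluster}, $\log\rho$ varies by at most $C(1+T)$ on the component. At its starting time, $t=0$ or $G_{12}=C_0$; by \eqref{eq:energy} the $d_k$, hence $\rho$, are then bounded below. So $G_{12}$ is bounded on $[0,T)$, and \eqref{eq:energy} bounds all the $d_k$ from below.

\medskip\noindent\emph{Second case: $A\ne B$.} We first bound $\mu=\max_kd_k$ from below. On $\{\mu<\delta\}$, with $\delta$ small, $\mu\asymp\max(a,b)$. Consider
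\[M=M_{\{1,2,3\}}=Aq(Z)-Bq(z_3)+O(a^2),\qquad
R=\exp\frac{2\bar H}{A^2+B^2}\asymp\frac{a^pb^{1-p}}{(1+\sqrt{ab}/s)^{p'}},\]
where $p=A^2/(A^2+B^2)$, $p'=2AB/(A^2+B^2)$, and $R=0$ if $s=0$. Both $|M|$ and $R$ are $O(\mu)$. The ratio $R/\mu$ is small if and only if $\ell/\mu$ is small. In that case $|M|\asymp\mu$: this is clear if $a\ll b$ or $b\ll a$, and it follows from $A\ne B$ if $s\ll\mu$. Therefore $\max(|M|,R)\asymp\mu$, with constants independent of $\delta$.

Proposition~\ref{prop:M} gives $|\dot M|\le C\varpi(\mu)$. Where $R\ge|M|$, we have $R\asymp\mu$, so $\ell\asymp a$ and $\rho\le C\ell^2\le \ell/10$. There, lemma~\ref{lem:cluster} gives $|\dot R|\le C\mu$. Lemma~\ref{lem:osgood}, applied to $\max(|M|,R)$, shows that $\inf\mu>0$.

Now if $d_1$ or $d_2$ is small, both are, and $d_3=\mu$ is bounded below. Proposition~\ref{prop:M} with $Q=\{1,2\}$ and lemma~\ref{lem:osgood} bound $\min(d_1,d_2)$ from below. Theorem~\ref{thm:A}(1) then bounds $d_3$ from below. \qed

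\section{The dipole at the wall}\label{sec:wall}

Let $\gamma_3=1$, $\gamma_4=-1$, and put
\[X=\tfrac12(z_3+z_4),\qquad u=z_3-z_4,\qquad e=-iu/|u|.\]
In the plane, this dipole would move with velocity $e/|u|$.

\begin{definition}
A \emph{ray} moves in $D$ along straight lines at unit speed. Suppose that it meets $\partial_jD$, oriented with $D$ on its left, with tangential velocity $\eta\in(-1,1)$. After a \emph{delay} $L_j/(2\sqrt{1+\eta^2})$, it leaves with the same tangential velocity, from the point further along $\partial_jD$ by the arclength
\[\frac{L_j}2\Bigl(1-\frac\eta{\sqrt{1+\eta^2}}\Bigr).\]
\end{definition}

This is the law found in \cite[section 9]{FW}.

\begin{proposition}\label{prop:wall}
Fix a ray, parametrized by $s\in[0,s_1]$, which starts and ends in $D$ and meets $\partial D$ at most once, transversally. Consider solutions with $\eps=|u(0)|\to0$, such that $(X,e)(0)$ tends to the initial position and direction of the ray. Suppose that the other vortices stay at a fixed distance from $\partial D$ and from the ray.

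Then $z_3(\eps s)$ and $z_4(\eps s)$ converge uniformly. Their limit is the ray outside the delay, and two points sliding along the boundary during the delay. Whenever the ray is in $D$, $e$ tends to its direction and $|u|/\eps\to1$.
\end{proposition}

\begin{proof}
At a fixed distance from $\partial D$ and from the other vortices,
\begin{equation}\label{eq:interior}
\dot X=e/|u|+O(1),\qquad\dot u=O(|u|).
\end{equation}
So it suffices to work in a thin collar of $\partial_jD$, where \eqref{eq:split} holds with $Q=\{3,4\}$. Put
\[\zeta_k=f_j(z_k),\quad\xi=\zeta_3-\zeta_4,\quad y_k=1-|\zeta_k|^2,\quad a_k=|\Phi_j'(\zeta_k)|,\quad\alpha=\frac{y_3y_4}{|\xi|^2+y_3y_4}.\]
The Hamiltonian of the dipole alone in $D_j$ is $-\frac12\log\mathcal E$, where
\[\mathcal E=\frac1{a_3a_4}\Bigl(\frac1{|\xi|^2}+\frac1{y_3y_4}\Bigr).\]
Therefore
\begin{equation}\label{eq:dipole}
a_k^2\dot\zeta_k=-\frac{i\alpha}{\bar\xi}+\gamma_k\frac{i(1-\alpha)\zeta_k}{y_k}+O(1)\qquad(k=3,4).
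\end{equation}

\emph{Compactness.} The field $V$ changes $\log|\xi|$, $\log y_k$ and $\log a_k$ at bounded rates, so $\mathcal E=\eps^{-2}(1+o(1))$. By proposition~\ref{prop:M}, $M=a_3y_3-a_4y_4$ satisfies
\[\frac{\dd}{\dd s}\frac M\eps=O\bigl(\varpi(\max(d_3,d_4))\bigr),\]
and in particular $M=O(\eps)$. Hence $|\xi|,y_3,y_4\ge c\eps$, and the velocities are $O(1/\eps)$. Along a subsequence, $\zeta_3$, $\zeta_4$ and $M/\eps$ converge uniformly in $s$. As $\min(|\xi|^2,y_3y_4)=O(\eps^2)$, the limit satisfies $\xi=0$ or $y_3=y_4=0$ at each time.

\emph{Flight and slide.} Where $y_3>0$, the limit moves along a straight line by \eqref{eq:interior}, and $M/\eps\to\nabla q_j\cdot ie$. At the boundary this quantity is twice the tangential velocity, so it equals $2\eta$ on arrival.

Where $\xi\ne0$, the limit of $M/\eps$ is constant, and $q(z_3)q(z_4)/\eps^2\to1$. If that constant is $2\eta$, then $q(z_k)/\eps\to\sqrt{1+\eta^2}+\gamma_k\eta$. By \eqref{eq:dipole}, $z_3$ slides forwards at speed $\sqrt{1+\eta^2}-\eta$, and $z_4$ backwards at speed $\sqrt{1+\eta^2}+\eta$. This gives the delay and the shift of the definition.

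\emph{Junctions.} It remains to study a time $s_0$ at which the limit has $\xi=y_3=0$ and $M/\eps=2\eta$. We have
\[|\xi|\ge(1-o(1))\,\eps/\sqrt{a_3a_4},\qquad|y_3-y_4|\le|M|/a_3+Cy_4|\xi|.\]
As $|\eta|<1$, it follows that $\bigl||\zeta_3|-|\zeta_4|\bigr|\le(1-c)|\xi|$ near $s_0$. So the small angle $\chi=\arg(\zeta_3/\zeta_4)$ satisfies $|\chi|\ge c|\xi|$, and has a constant sign $\sigma$. From \eqref{eq:dipole},
\[\dot\chi=(1-\alpha)\Bigl(\frac1{a_3^2y_3}+\frac1{a_4^2y_4}\Bigr)+O(1),\qquad
\dot y_3=-\frac{2\alpha|\zeta_3\zeta_4|\sin\chi}{a_3^2|\xi|^2}+O(1).\]
If $\alpha\ge\frac12$ then $|\xi|=O(\eps)$, and otherwise $y_3=O(\eps)$. In both cases $\frac{\dd}{\dd s}(\chi-\sigma y_3)\ge c$. So the limit of $\chi-\sigma y_3$, which vanishes at $s_0$, increases strictly. If $\sigma=1$, a flight turns into a slide at $s_0$; if $\sigma=-1$, a slide turns into a flight.

The limit is thus as stated. The values of $M/\eps$ and $\mathcal E$ give the outgoing direction and $|u|/\eps\to1$. Since the limit is unique, the whole sequence converges.
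\end{proof}

\begin{definition}
A \emph{leg} from $P\in D$ to $P'\in D$ is a ray from $P$ to $P'$ which meets $\partial D$ exactly once, transversally. For the nearby ray leaving $P$ in the direction $e^{i\vartheta}$, let $\mathsf m(\vartheta)$ be the signed distance from $P'$ to the line carrying its reflected part. The leg is \emph{simple} if it is a simple zero of $\mathsf m$.

A \emph{circuit} is either one simple leg from $P$ to $P$, or two simple legs, from $P$ to $P'\ne P$ and back. We call $P$ and $P'$ the \emph{targets}. We require that the legs meet the targets only at their ends, and that the directions of arrival and departure at $P$ differ.
\end{definition}

\begin{lemma}\label{lem:circuits}
The disc has a circuit with one leg. Every domain has a circuit with two legs.
\end{lemma}

\begin{proof}
In the disc, a ray along the line $e^{i\vartheta}(\R+in)$ arrives with $\eta=-n$. It leaves along $e^{i(\vartheta+\Delta)}(\R+in)$, where
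\[\Delta=2\arcsin n+\pi n/\sqrt{1+n^2}.\]
Take $P=i/2$, so that $n=\frac12\cos\vartheta$. Then
\[\mathsf m=\tfrac12\bigl(\cos\vartheta-\cos(\vartheta+\Delta)\bigr)=\sin(\Delta/2)\sin(\vartheta+\Delta/2).\]
On $[-\pi/2,0]$, the function $\vartheta+\Delta/2$ has a positive derivative and changes sign. Its zero $\vartheta_0\in(-\pi/2,0)$ gives a simple leg, with distinct end directions $e^{i\vartheta_0}$ and $e^{-i\vartheta_0}$.

In any domain, take two points of $\partial_1D$ half a perimeter apart. Let $P$ and $P'$ lie on their inner normals, at a small distance $t$. The normal rays are legs from $P$ to $P'$ and back, and $|\mathsf m'|=L_1/2+O(t)\neq0$ for both. The directions of arrival and departure at $P$ are opposite.
\end{proof}

\section{Collapse with the boundary}\label{sec:collapse}

By lemma~\ref{lem:circuits}, theorem~\ref{thm:B} follows from the next statement.

\begin{theorem}\label{thm:circuit}
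Let $(\gamma_1,\dots,\gamma_4)=(1,1,1,-1)$. Suppose that $D$ has a circuit with one leg, or that it has a circuit with two legs and $\gamma_5=1$. Then the conclusion of theorem~\ref{thm:B} holds.
\end{theorem}

Give each vortex outside the dipole a \emph{nominal position}: $P$ for $z_1$ and $z_2$; $P'$ for $z_5$ if there are two legs; distinct points of $D$ off the circuit for the others. Put $v=z_1-z_2=\rho e^{i\phi}$. Near a target, let $z_*$ be $z_1$ (at $P$) or $z_5$ (at $P'$), and let $\ein$, $\eout$ be the directions of arrival and departure of the circuit. Set
\[w=x+iy=(X-z_*)/u,\qquad\dd\tau=\dd t/|u|^2,\qquad{}'=\dd/\dd\tau .\]

\medskip\noindent\textbf{Scattering by one vortex.} If $z_*,z_3,z_4$ are alone in the plane, their motion is integrable \cite{A}. A direct computation shows that $z_*+u$ is constant and
\begin{equation}\label{eq:model}
w'=-i+\frac{i(2x-1)}{\bar w^2-\frac14},\qquad(\log u)'=\frac{-i}{\bar w^2-\frac14}.
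\end{equation}

\begin{lemma}\label{lem:scatter}
Let $K\ge3$ and $b\in[-1,0)$. The solution of \eqref{eq:model} issued from $b+iK$ reaches $b-iK$, within the rectangle $-3<x<0$, $|y|\le K$. Meanwhile $|u|$ changes by a factor at most $\sqrt7$, and it returns to its initial value. The increment $\Theta(b)$ of $\arg u$ is continuous, and tends to $+\infty$ as $b\to0$.
\end{lemma}

\begin{proof}
The quantities $(1-2x)|u|^2$ and $(1-2x)|w+\frac12|^2/|w-\frac12|^2$ are first integrals. The second lies in $[\frac12,3]$, which keeps $x>-3$ and keeps $w$ away from $-\frac12$. We have
\[x'=2xy(1-2x)/|w^2-\tfrac14|^2,\]
so $x$ stays negative, and decreases while $y>0$. Also $y'<0$ on $y=K$.

There is no equilibrium with $x<0$. If the solution stayed in $\{y>0\}$, its limit set would be invariant with $x$ constant, hence would consist of equilibria. So it reaches the real axis. By the symmetry $w(\tau)\mapsto\bar w(-\tau)$, it then reaches $b-iK$.

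Finally $(\arg u)'=(1+y')/(1-2x)$. On the upper half of the orbit, integration by parts gives $\int\dd y/(1-2x)\ge-K$. The orbit with $b=0$ follows the imaginary axis to the equilibrium $i\sqrt3/2$. So $\int\dd\tau/(1-2x)\to\infty$ as $b\to0$.
\end{proof}

\noindent\textbf{Choice of the constants.} With the directions at $P$, put
\[\mathsf k(\phi)=\Ree\bigl(i(\ein-\eout)e^{-i\phi}\bigr).\]
Since $\ein\ne\eout$, there is an interval $[\phi_-,\phi_+]$ on which $\mathsf k$ is negative and strictly decreasing, and on which $-e^{i\phi}$ differs from $-\ein$ and $\eout$. Let $\mathsf k_0=\frac12(\mathsf k(\phi_-)+\mathsf k(\phi_+))$. Fix a small $r_0$, so that the disc of radius $2r_0$ about a target lies in $D$, contains no other nominal position, and meets the circuit only along two radii. Then choose, in this order:
\begin{itemize}
\item a small $\nu>0$ and a large $K$, with $1/K\ll\nu$;
\item for each target, by lemma~\ref{lem:scatter}, a number $\Theta_0\equiv\arg(\eout/\ein)$ modulo $2\pi$ and an interval $[b_-,b_+]\subset(-1,0)$ on which $|\Theta-\Theta_0|\le\nu$, with $\Theta(b_\pm)=\Theta_0\pm\nu$;
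\item a small $\delta>0$, and then a small $\rho_0>0$.
\end{itemize}
The constants in $O(\cdot)$ do not depend on these choices. The symbol $o(1)$ denotes a quantity tending uniformly to $0$ with $\rho_0$, the other choices being fixed. Put $\rho_n=(1+\mathsf k_0\delta)^n\rho_0$.

Let $E_0$ be the energy of the nominal configuration, with the pair replaced by one vortex of intensity $2$ and without the dipole. We work on the level $H=E_0+\log\delta$. When the dipole is small and at a fixed distance from $\partial D$ and from the other vortices, and these are $o(1)$-close to their nominal positions, this means
\begin{equation}\label{eq:ratio}
|u|=\delta\rho\,(1+o(1)).
\end{equation}

\begin{definition}
An \emph{entry state} of rank $n$ at a target is a point of this level at which the vortices outside the dipole are within $\sqrt{\rho_0}$ of their nominal positions, and
\[y=10/\delta,\qquad|\delta x|\le\nu,\qquad|e-\ein|\le\sqrt\delta,\qquad\Bigl|\frac{|u|}{\delta\rho}-1\Bigr|\le\sqrt\delta .\]
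At $P$ we also require $|\rho/\rho_n-1|\le\delta^{3/2}$ and $\phi\in[\phi_-,\phi_+]$ modulo $2\pi$. At $P'$ we require $\rho\le2\rho_n$.
\end{definition}

\noindent\textbf{Passage near a target.} Suppose that $X$ is within $2r_0$ of the target, that $|u|\asymp\delta\rho$, and, at $P$, that
\begin{equation}\label{eq:zone}
|X-z_2|\ge c_0(\rho+|X-z_1|),
\end{equation}
where $c_0>0$ is small, depending only on the circuit and on $\phi_\pm$. This inequality is automatic when $|X-z_1|\ge2\rho$.

The velocity induced by $z_2$ at $z_*$, $z_3$ and $z_4$ is $O(1/\rho)$, and its gradient at the dipole is $O(|X-z_2|^{-2})$. The boundary and the distant vortices induce a field which is bounded in $C^1$. With $\mathsf r=\min(\delta^2,|w|^{-2})$, we get
\begin{equation}\label{eq:pert}
w'=-i+\frac{i(2x-1)}{\bar w^2-\frac14}+O(\delta),\qquad(\log u)'=\frac{-i}{\bar w^2-\frac14}+O(\mathsf r).
\end{equation}
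At $P$, the dipole induces the velocity $O(|u|/|X-z_2|^2)$ at $z_2$, so that moreover
\begin{equation}\label{eq:v}
(\log v)'=2i\frac{|u|^2}{\rho^2}+\frac uv\,\frac i{\bar w^2-\frac14}+O(\delta\mathsf r+|u|^2).
\end{equation}
On an arc where $|y|\ge Y\ge K$, we have $y'=-1+O(1/K)$, $x'=O(1/|y|+\delta)$ and $\dot X=(e+O(1/K))/|u|$. The increments along such an arc are therefore
\begin{equation}\label{eq:free}
\Delta\log u=O(1/Y),\qquad\Delta\log\rho=O(\delta/Y)+o(1).
\end{equation}
Whenever the dipole is at a fixed distance from $P$, simply $\dot v/v=2i/\rho^2+O(1)$.

\begin{lemma}\label{lem:passage}
Start from an entry state of rank $n$.
\begin{enumerate}
\item The solution reaches $\{y=K\}$ transversally, and $x$ has then changed by $O(\log(1/\delta))$.
\item Suppose that $x=b\in[b_-,b_+]$ at that time. Then the dipole leaves the disc of radius $r_0$ about the target transversally, with
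\[e=\eout\exp i\bigl(\Theta(b)-\Theta_0+O(1/K)\bigr).\]
For each fixed $r$, it has spent a time $O(r\delta\rho)$ within distance $r$ of the target. If the target is $P$ and $\phi$ is the initial phase, the separation of the pair has become
\begin{equation}\label{eq:kick}
\hat\rho=\rho_n\bigl(1+\delta\,\mathsf k(\phi)+O(\delta\nu+\delta/K)\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We argue as long as the hypotheses of \eqref{eq:pert} hold, and then check that they persist. Item (1) follows from the bounds on $x'$ and $y'$, and \eqref{eq:free} gives $e=\ein+O(1/K)$ at $y=K$.

From $y=K$ to $y=-K$, the $\tau$-time is bounded independently of $\delta$. The solution follows that of lemma~\ref{lem:scatter}, with an error which is $O(1/K)$ once $\delta$ is small. Afterwards $y$ decreases, $x=O(\log|y|+\delta|y|)$, and \eqref{eq:free} applies. This gives the exit, its direction and the bound on the time.

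The two outer arcs change $\log\rho$ by $O(\delta/K)$. On the inner arc, \eqref{eq:pert} and \eqref{eq:v} show that $\log\rho$ changes by $-\Ree(\Delta u/v)+O(\delta/K)$, where
\[\Delta u=i\delta\rho\bigl(\eout-\ein+O(\nu)\bigr).\]
Until the outgoing dipole is at distance $20\rho$ from $z_1$, the $\tau$-time is $O(1/\delta)$, so $\phi$ varies by $O(1/K)$. This proves \eqref{eq:kick}.

These estimates keep $|u|\asymp\delta\rho$. They also show that, while $|X-z_1|\le20\rho$, the point $X-z_1=uw$ lies within $O(\nu\rho)$ of the half-lines $-\R_+\ein$ and $\R_+\eout$. By the choice of $\phi_\pm$, the point $z_2-z_1=-v$ is at distance at least $c\rho$ from them. So \eqref{eq:zone} persists, if $c_0$ and then $\nu$ are small.
\end{proof}

\begin{lemma}\label{lem:leg}
In case (2) of lemma~\ref{lem:passage}, let $e^{i\vartheta}$ be the exit direction. The dipole goes to the boundary, and then reaches the section $\{y=10/\delta\}$ of the next target transversally. There, $x|u|=\mathsf m(\vartheta)+o(1)$, for a suitable sign convention on $\mathsf m$. If $|\delta x|\le\nu$ there, then
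\[e=\ein+O(\delta),\qquad|u|=\delta\rho\,(1+O(\delta)),\]
and the whole leg has taken a time $(L+o(1))\delta\rho$, where $L$ is its duration as a ray.
\end{lemma}

\begin{proof}
By \eqref{eq:interior}, outside an arbitrarily small fixed disc about the target, the outgoing motion is $o(1)$-close to the ray leaving the target in the direction $e^{i\vartheta}$. This ray is $O(\nu)$-close to the leg. By proposition~\ref{prop:wall}, the dipole follows it and enters the disc of radius $r_0$ about the next target transversally, with \eqref{eq:ratio}. The estimates are uniform in $\vartheta$, by compactness.

From then on, \eqref{eq:zone} holds as long as $y\ge10/\delta$. So $y$ decreases to this value, and \eqref{eq:free} applies with $Y=10/\delta$. Outside any fixed disc about the target, the motion still follows the ray, whence the formula for $x|u|$.

If $|\delta x|\le\nu$, then $\mathsf m(\vartheta)=o(1)$. As the leg is simple, $e^{i\vartheta}$ is $o(1)$-close to its initial direction. The remaining claims follow, since the time spent within distance $r$ of a target is $O(r\delta\rho)$ and $r$ is arbitrary.
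\end{proof}

\noindent\textbf{Shooting.} We use an elementary form of covering relations \cite{ZG}. Call $(U,f)$ a \emph{covering} if $U\subset\R^2$ is bounded and open, and $f:\bar U\to[-1,1]^2$ is continuous, maps $\partial U$ to the boundary of the square, and has $\deg(f,U,0)\ne0$. Changing the sign of a component of $f$ preserves this property.

\begin{lemma}\label{lem:cover}
Let $(U,f)$ be a covering, and let $\tilde f:\bar U\to\R^2$ be continuous. Suppose that
\begin{enumerate}
\item[(a)] $\pm\tilde f_1>1$ wherever $f_1=\pm1$;
\item[(b)] $\pm\tilde f_2\ge1$ wherever $f_2=\pm1$ and $|\tilde f_1|\le1$.
\end{enumerate}
Then $\tilde f$ is a covering on $U\cap\tilde f^{-1}\bigl((-1,1)^2\bigr)$.
\end{lemma}

\begin{proof}
The linear homotopies from $\tilde f$ to $(\tilde f_1,f_2)$, and from there to $f$, do not vanish on $\partial U$. No point of $\partial U$ is sent by $\tilde f$ into the open square. Conclude by excision.
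\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:circuit}]
Take $z_1=P$, $v=\rho_0e^{i\phi}$, $e=\ein$ and $w=x+10i/\delta$, with the vortices $z_k$, $k\ge5$, at their nominal positions. For $|u|/\delta\rho_0\in[\frac12,2]$, we have $H=E_0+\log(|u|/\rho_0)+O(\delta)$, with derivative $1+O(\delta)$ in $\log|u|$. So the energy determines $|u|$ continuously. This gives a family of entry states of rank $0$, parametrized by the rectangle $|\delta x|\le\nu$, $\phi\in[\phi_-,\phi_+]$.

We construct nested open sets $U_n$ of parameters with the following property. For parameters in $\bar U_n$, the solution reaches an entry state of rank $n$ at $P$, at a time depending continuously on the parameter. Moreover $(\delta x,\phi)$, rescaled affinely to $[-1,1]^2$, is a covering on $U_n$. Let $U_0$ be the open rectangle, and assume $U_n$ constructed.

\emph{Aiming.} Replace the first component by the value of $x$ at $y=K$, rescaled from $[b_-,b_+]$ to $[-1,1]$, and keep the second. By lemma~\ref{lem:passage}(1), lemma~\ref{lem:cover} applies.

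\emph{Following a leg.} Now replace the first component by $\delta x/\nu$ at the section $\{y=10/\delta\}$ of the next target. It is continuous, by transversality. On the faces $b=b_\pm$, the exit direction differs from that of the leg by the angle $\pm\nu+O(1/K)$. By lemma~\ref{lem:leg}, (a) holds, up to a global sign. If the next target is $P'$, keep the second component, apply lemma~\ref{lem:cover}, and repeat both steps from $P'$.

\emph{Selecting the phase.} When the next target is $P$, let $L$ be the total duration of the circuit. The new second component is the rescaling of
\[\tilde\phi=\phi-2\pi\lfloor L\delta/(\pi\rho_{n+1})\rfloor,\]
where $\phi$ is followed continuously from its value in $[\phi_-,\phi_+]$ at the previous entry at $P$.

Consider a parameter with $|\delta x|\le\nu$ at the end of the circuit. The circuit has taken a time $(L+o(1))\delta\hat\rho$. Throughout it $\rho\asymp\hat\rho$, and $\rho=\hat\rho(1+o(1))$ while the dipole is outside any fixed disc about $P$. By \eqref{eq:v}, the integral of $\dot\phi-2/\rho^2$ is bounded independently of $\rho_0$. Hence
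\begin{equation}\label{eq:phase}
\tilde\phi=\frac{2L\delta}{\rho_{n+1}}\Bigl(\frac{\rho_{n+1}}{\hat\rho}-1+o(1)\Bigr).
\end{equation}
If the previous phase was $\phi_\pm$, then \eqref{eq:kick} gives $\pm(\rho_{n+1}/\hat\rho-1)\ge c\delta$. So $\pm\tilde\phi$ is large and positive, which is (b). Lemma~\ref{lem:cover} provides $U_{n+1}$.

On $\bar U_{n+1}$, $\tilde\phi$ is bounded, so \eqref{eq:phase} forces $\hat\rho=\rho_{n+1}(1+o(1))$. By \eqref{eq:free}, $\rho=\rho_{n+1}(1+O(\delta^2))$ at the end of the circuit. During the circuit, the centre of the pair and the vortices $z_k$, $k\ge5$, move by at most $C\rho_n$, with $C$ independent of $n$ and $\rho_0$. Indeed their velocities are bounded, apart from the field of the dipole during a passage, whose time integral is at most $C|u|$ by \eqref{eq:pert}. The total displacement is at most $C\sum\rho_n\ll\sqrt{\rho_0}$. This also justifies our use of proposition~\ref{prop:wall}. With lemma~\ref{lem:leg}, the final state is an entry state of rank $n+1$, and the induction is complete.

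The compact sets $\bar U_n$ are nonempty and nested, so they have a common point. Its solution completes infinitely many circuits, in a finite total time $T=O(\delta\sum\rho_n)$. The pair converges to a point near $P$. By proposition~\ref{prop:wall}, during each circuit both $z_3$ and $z_4$ come close to $\partial D$, at a distance which tends to $0$ as $n\to\infty$. They also return near $P$ each time, so they have no limit.
\end{proof}

\section{Near a resonance between a pair and a wall vortex}\label{sec:res}

Let $D=\D$, $\gamma_3=1$, $\gamma_1,\gamma_2>0$, $\gamma_1\gamma_2=1$ and $\Gamma=\gamma_1+\gamma_2$. Put $R_0=\sqrt{2/3}$. We prove the conclusion of theorem~\ref{thm:C} whenever
\begin{equation}\label{eq:window}
|12\Gamma^2+\Gamma-85|<8R_0 .
\end{equation}
For $\Gamma=6/\sqrt5$, the left side is less than $4.1$, and the right side exceeds $6.5$.

Let $Z$ be the centre of vorticity of the pair, and write
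\[Z=Re^{i\psi},\qquad z_1-z_2=\sqrt{2\Gamma I}\,e^{i(\psi+\theta)},\qquad z_3=\sqrt{1-2J}\,e^{i(\psi+\varphi)}.\]
The symplectic form is $\dd A\wedge\dd\psi+\dd I\wedge\dd\theta-\dd J\wedge\dd\varphi$, where $A=\frac\Gamma2R^2+I-J$ is a first integral. Fix $A=\Gamma/3$, so that $R^2=R_0^2+2(J-I)/\Gamma$. Up to a constant,
\[H=\tfrac12\log(J/I)+G,\]
where $G$ is analytic in $(\sqrt I,J,\theta,\varphi)$ and vanishes at $I=J=0$.

\begin{lemma}\label{lem:G}
Let $p(\varphi)=2\sum_{n\ge1}R_0^n\cos n\varphi$. For some real $c_3$,
\[G=G_1+c_3I^{3/2}\cos3\theta+G_2+O\bigl((I+J)^{5/2}\bigr),\]
where
\begin{align*}
G_1&=-3\Gamma(J-I)+\Gamma J(1+p)-6\Gamma I\cos2\theta,\\
G_2&=-9(J-I)^2+\Gamma J^2-189I^2+12R_0IJ\cos(2\theta-3\varphi)+\cdots.
\end{align*}
The omitted terms of $G_2$ are quadratic in $(I,J)$, and involve only the harmonics $2\theta$, $4\theta$, $n\varphi$ with $n\ne0$, and $2\theta-n\varphi$ with $n\ne3$.
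\end{lemma}

\begin{proof}
Rotate so that $\psi=0$. The moments $m_n=\sum_{k\le2}\gamma_k(z_k-Z)^n$ of the pair satisfy $m_0=\Gamma$, $m_1=0$ and $m_2=2Ie^{2i\theta}$. With $\mathsf L=\log(1-z\bar z')$, the regular part of the energy of the pair is
\[\frac12\sum_{n,n'}\frac{m_n\bar m_{n'}}{n!\,n'!}\,\partial_z^n\partial_{\bar z'}^{n'}\mathsf L\Big|_{z=z'=R}.\]
The term $(0,0)$ is $\frac{\Gamma^2}2\log(1-R^2)=\mathrm{const}-3\Gamma(J-I)-9(J-I)^2+\cdots$. At $R=R_0$,
\[\partial_z^2\mathsf L=-\frac{R^2}{(1-R^2)^2}=-6,\qquad\partial_z^2\partial_{\bar z'}^2\mathsf L=-\frac{2+4R^2}{(1-R^2)^4}=-378 .\]
These give $-6\Gamma I\cos2\theta$ and $-189I^2$. The terms $(3,0)$ and $(4,0)$, with their conjugates, give the harmonics $3\theta$ and $4\theta$.

Next, with $\lambda=-\log|z_3|=J+J^2+O(J^3)$,
\[g(z,z_3)=\lambda+2\sum_{n\ge1}\frac{\sinh n\lambda}n\Ree(z^ne^{-in\varphi}).\]
So the interaction of the pair with $z_3$ is, up to terms of order $5/2$,
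\[\Gamma(J+J^2)\Bigl(1+2\sum_{n\ge1}R^n\cos n\varphi\Bigr)+2IJ\sum_{n\ge2}n(n-1)R^{n-2}\cos(2\theta-n\varphi).\]
Expanding in $R-R_0$ adds only terms of the omitted types.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:C}]
\emph{Reduction.} Choose the energy level $J=\frac32Ie^{-2G}$. For small $I$ it is a graph $J=\mathcal J(I,\theta,\varphi)$, on which $\dot\varphi=\partial_JH\asymp1/I$. With $\varphi$ as time, the equations are $\dd\theta/\dd\varphi=\partial_I\mathcal J$ and $\dd I/\dd\varphi=-\partial_\theta\mathcal J$.

At $J=\frac32I$, write $G_2=I^2\hat G_2$, and note that
\[G_1=\Gamma Ib,\qquad b=\tfrac32p-6\cos2\theta,\qquad\partial_JG_1=\Gamma(p-2).\]
The value of $R_0$ was chosen so that $b$ has zero mean. Solving for $J$,
\[\mathcal J=\tfrac32I-3\Gamma bI^2-3c_3I^{5/2}\cos3\theta+\bigl(3\Gamma^2b^2+9\Gamma^2(p-2)b-3\hat G_2\bigr)I^3+O(I^{7/2}).\]

\emph{Averaging.} In the angle $\vartheta=\theta-\frac32\varphi$, the Hamiltonian is $\mathcal J-\frac32I$, and it is $4\pi$-periodic in $\varphi$. Let $\langle\cdot\rangle$ be the mean over $\varphi$ at fixed $\vartheta$. The coefficients of $I^2$ and $I^{5/2}$ have zero mean. We remove them, and average the next one, by a periodic generating function
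\[\tilde I\vartheta+\tilde I^2\chi_2+\tilde I^{5/2}\chi_{5/2}+\tilde I^3\chi_3 .\]
Here $\partial_\varphi\chi_2=3\Gamma b$, and we take $\chi_2$ with zero mean, so that $\partial_\vartheta\chi_2=-12\Gamma\cos2\theta$. The substitution $I=\tilde I+\tilde I^2\partial_\vartheta\chi_2+\cdots$ adds $72\Gamma^2b\cos2\theta$ to the coefficient of $\tilde I^3$. Before averaging, this coefficient is thus
\[9\Gamma^2\bigl(\tfrac94p^2-36\cos^22\theta\bigr)-18\Gamma^2b-3\hat G_2 .\]
Now $\langle p^2\rangle=2R_0^2/(1-R_0^2)=4$, and lemma~\ref{lem:G} gives $\langle\hat G_2\rangle=\frac94(\Gamma-85)+18R_0\cos2\vartheta$. The new Hamiltonian is therefore $\tilde I^3F(\tilde\vartheta)+O(\tilde I^{7/2})$, where
\[F(\vartheta)=-\tfrac{27}4\bigl(12\Gamma^2+\Gamma-85+8R_0\cos2\vartheta\bigr).\]
The remainder is analytic in $\sqrt{\tilde I}$ and in the angles. Hence
\[\frac{\dd\tilde I}{\dd\varphi}=-\tilde I^3F'(\tilde\vartheta)+O(\tilde I^{7/2}),\qquad\frac{\dd\tilde\vartheta}{\dd\varphi}=3\tilde I^2F(\tilde\vartheta)+O(\tilde I^{5/2}).\]

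\emph{An asymptotic solution.} By \eqref{eq:window}, $F$ has a zero $\vartheta_0$ with $F'(\vartheta_0)>0$. Consider the strip $|\tilde\vartheta-\vartheta_0|\le\eta$, $0<\tilde I\le I_0$, with $\eta$ and then $I_0$ small. In it, $-\dd\tilde I/\dd\varphi\asymp\tilde I^3$, and the vector field points strictly outwards along both sides.

We conclude by Wa\.zewski's argument. On the segment $\tilde I=I_0$, $\varphi=0$, the initial conditions which exit through either side form two disjoint, nonempty, relatively open sets. So some solution stays in the strip for all $\varphi>0$. Along it, $J\asymp I\asymp\varphi^{-1/2}$ as $\varphi\to\infty$. Since $\dd t/\dd\varphi\asymp I$, we have $t\asymp\varphi^{1/2}$. Thus $d_3\asymp J\asymp1/t$ and $|z_1-z_2|\asymp\sqrt I\asymp t^{-1/2}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} H. Aref, Motion of three vortices, \emph{Phys. Fluids} 22 (1979).
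\bibitem{D} M. Donati, Two-dimensional point vortex dynamics in bounded domains: global existence for almost every initial data, \emph{SIAM J. Math. Anal.} 54 (2022).
\bibitem{DGI} M. Donati, L. Godard-Cadillac and D. Iftimie, On the dynamics of point vortices with positive intensities collapsing with the boundary, arXiv:2403.17900.
\bibitem{FW} J. Fejoz and Q. Wang, On the dynamics of two vortices in a domain, arXiv:2611.37638.
\bibitem{GP} F. Grotto and U. Pappalettera, Burst of point vortices and non-uniqueness of 2D Euler equations, \emph{Arch. Ration. Mech. Anal.} 245 (2022).
\bibitem{L} C. C. Lin, On the motion of vortices in two dimensions, I, \emph{Proc. Nat. Acad. Sci. USA} 27 (1941).
\bibitem{N} N. N. Nekhoroshev, An exponential estimate of the time of stability of nearly-integrable Hamiltonian systems, \emph{Russian Math. Surveys} 32 (1977).
\bibitem{P} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.
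\bibitem{X} Z. Xia, The existence of noncollision singularities in Newtonian systems, \emph{Ann. of Math.} 135 (1992).
\bibitem{Y1} C. Yang, On the finite-time singularities of point-vortex systems I: the half-plane, arXiv:2611.01014.
\bibitem{Y2} C. Yang, On the finite-time singularities of point-vortex systems II: upper right quadrant, arXiv:2611.30946.
\bibitem{Z} S. Zbarsky, Bounds on growth and impossibility of collapse for point vortex systems, arXiv:2402.07316.
\bibitem{ZG} P. Zgliczy\'nski and M. Gidea, Covering relations for multidimensional dynamical systems, \emph{J. Differential Equations} 202 (2004).
\end{thebibliography}

\end{document}
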